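\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\mm}{\mathfrak m}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\res}{res}

\title[Zaremba's conjecture for polynomials]
{Zaremba's conjecture for polynomials holds in a superlinear range of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $f\in\FF_q[x]$ be a monic polynomial of degree $n$. There are
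$\varphi(f)$ polynomials $g$ of degree less than $n$ which are prime to $f$.
Denote by $m(f)$ the number of those for which all the partial quotients of
the continued fraction of $g/f$ have degree one. This number is called the
{\em orthogonal multiplicity} of $f$. The polynomial form of Zaremba's
conjecture says that $m(f)>0$ for every $f$, provided $q\ne2$ (see
\cite{Nie}, \cite{Bla} for the origins of the problem and \cite{Mal} for a
survey). Positivity is known for special denominators, for instance for
irreducible ones over $\FF_2$ \cite{MS}. For arbitrary $f$, Blackburn
\cite{Bla} proved it when $n(n+1)/2\le q$, and Friesen \cite{Fri} when
$n\le q/2$. The latter is the best published range known to us. For the
integer conjecture see \cite{BK} and the recent preprints \cite{Shk},
\cite{Zha}; none of these is used here.

A good numerator has to avoid $n$ hypersurfaces, each containing about one
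$q$-th of all the points. So a union bound cannot go beyond $n\approx q$. In
this paper we prove the conjecture for all $f$ of degree
$n\le q^{1+\delta}$, where $\delta>0$ is an absolute constant and $q$ is
large. More precisely, throughout this range
$$
m(f)\sim\varphi(f)(1-1/q)^{n-1},
$$
although the proportion of good numerators may be as small as
$\exp(-q^\delta)$. We do not prove the full conjecture: for fixed $q$ and
$n\to\infty$ it remains open. What we prove for all large $n$ is that the
hypersurfaces in question are independent, with an error term which saves a
factor $q^{cn}$ (Theorem \ref{indep}).

There are two main steps. First we show that for {\em every} $f$ the
nonlinear partial quotients of $g/f$ can be deformed independently of one
another, unless $g$ lies in a set of codimension proportional to $n$. Then
we deduce the point count from a Lefschetz theorem. Counting points by
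bounding a singular locus goes back to Hooley and Katz \cite{Hoo}, and its
combination with exponential complexity bounds in growing dimension follows
Sawin \cite{Saw}. In our case the hypersurfaces fail to be transversal
already in codimension two. We get around this with an alternating sum of
products, which has the form of a Boolean cumulant \cite{SW}, and with the
restriction to the diagonal familiar from \cite{FH}.

\section{The space of numerators}

\subsection{Notations}

Let $k$ be an algebraic closure of $\FF_q$, let $R=k[x]$, and let $R_a$ be
the space of polynomials of degree less than $a$. We extend $\deg$ to
$K=k((x^{-1}))$ and put $\mm=\{z\in K\mid\deg z<0\}$. For $z\in K$ we write
$z=[z]+\{z\}$ with $[z]\in R$, $\{z\}\in\mm$, and we denote by $\res z$ the
coefficient of $x^{-1}$.

For $j\ge1$ let $G_j\subset SL_2(K)$ be the group of matrices $X$ such that
the entries of $X-1$ have degree at most $-j$. The quotient $G_1/G_j$ is an
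algebraic group of dimension $3(j-1)$. We put
$$
E(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
E^-(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad
\tau=\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}.
$$
Throughout, $c=10^{-6}$ and $\delta=10^{-8}$. No constant has been
optimized.

\subsection{Normal indices and tails}

This subsection recalls the classical theory of continued fractions in
matrix form. For $F=\sum_{i\ge0}s_ix^{-i-1}\in\mm$ let
$H_a(F)=\det(s_{i+j})_{0\le i,j<a}$, with $H_0=1$. The index $a$ is {\em
normal} for $F$ if $H_a(F)\ne0$, and {\em abnormal} otherwise. The normal
indices are the degrees of the denominators of the convergents of $F$, so
their successive differences are the degrees of the partial quotients. The
least positive normal index of $F\ne0$ is $-\deg F$.

\begin{lem}\label{frame}
The index $a$ is normal for $F$ if and only if the coset $SL_2(R)E(F)$
meets $G_1\tau^a$. In this case the intersection is a single matrix
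$$
\Omega_a(F)=W_a(F)E(F)=\begin{pmatrix}p&\rho\\ \tilde p&\tilde\rho\end{pmatrix},
\qquad
W_a(F)=\begin{pmatrix}p&-p^*\\ \tilde p&-\tilde p^*\end{pmatrix}\in SL_2(R).
$$
\end{lem}
\begin{proof}
The case $a=0$ is trivial. Membership in $G_1\tau^a$ means that $p$ is
monic of degree $a$, $\deg\tilde p<a$, $\deg\rho<-a$, and
$\deg(\tilde\rho-x^{-a})<-a$. Since $\rho=\{pF\}$ and
$\tilde\rho=\{\tilde pF\}$, these are two linear systems with determinant
$H_a(F)$. If $H_a(F)\ne0$ they are solvable, and $p\tilde\rho-\tilde p\rho$
is a polynomial lying in $1+\mm$, hence equals $1$.

Conversely, let $\Omega$ be in the intersection, and let $y\in R_a$ satisfy
$\deg\{yF\}<-a$. The row $(y,\{yF\})\Omega^{-1}$ has entries in $R\cap\mm=0$.
So $y=0$, and $H_a(F)\ne0$. Uniqueness holds because
$SL_2(R)\cap G_1=\{1\}$.
\end{proof}

\begin{defn}
The series $F_a=\rho/\tilde\rho\in\mm$ is the {\em tail} of $F$ at the
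normal index $a$.
\end{defn}

On the set $H_a\ne0$, the first $2d$ coefficients of $F_a$ are regular
functions of the first $2a+2d$ coefficients of $F$. For $a\ge1$ let $\cW_a$
be the set of matrices in $SL_2(R)$ whose upper left entry is monic of
degree $a$ and whose other entries lie in $R_a$.

\begin{lem}\label{tail}
{\rm a)} Let $a$ be normal for $F$, and $j\ge0$. Then $a+j$ is normal for
$F$ if and only if $j$ is normal for $F_a$. In this case
$W_{a+j}(F)=W_j(F_a)W_a(F)$.

{\rm b)} For $a\ge1$ the map $F\mapsto(W_a(F),F_a)$ is a bijection from
$\{F\mid H_a(F)\ne0\}$ onto $\cW_a\times\mm$.
\end{lem}
\begin{proof}
We have $\Omega_a(F)=E(F_a)B\tau^a$ with $B\in G_1$ lower triangular. Since
$\tau^jB\tau^{-j}\in G_1$, the conditions $W\Omega_a(F)\in G_1\tau^{a+j}$
and $WE(F_a)\in G_1\tau^j$ are equivalent. This gives a). The inverse of the
map in b) is $F=(p^*-F_a\tilde p^*)/(p-F_a\tilde p)$.
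\end{proof}

\begin{cor}\label{free}
Let the coefficients of $F$ be independent and uniformly distributed in a
finite field $\FF_Q$. Then the events $H_a(F)\ne0$, $a\ge1$, are independent
and have probability $1-1/Q$.
\end{cor}
\begin{proof}
For fixed $W_a$, the map $F_a\mapsto F$ is a bijection from $\mm$ onto the
ball $p^*/p+x^{-2a}\mm$, and it lowers the degrees of all differences by
$2a$. So the tail is uniformly distributed and independent of $W_a$. Hence
the gaps between normal indices are independent, and a gap equals $d$ with
probability $(1-1/Q)Q^{1-d}$.
\end{proof}

\subsection{The stratification by normal indices}

Fix a monic $f$ of degree $n$, and let $V=R_n\cong R/fR$. For $g\in V$ we
write $F=g/f$ and $H_a(g)=H_a(F)$. The first $n$ coefficients of $F$ are
linear coordinates on $V$. For $1\le a\le n$ we have
\begin{equation}\label{crit}
H_a(g)=0\iff r\equiv gy \pmod f\ \text{ for some nonzero }
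(y,r)\in R_a\times R_{n-a}.
\end{equation}
If $s=\deg\gcd(f,g)$, then the largest normal index of $g$ is $n-s$. If
$s=0$ and $0<a<n$, then by \eqref{crit}
\begin{equation}\label{sym}
H_a(g)=0\iff H_{n-a}(g^{-1})=0 .
\end{equation}
The forms $H_1,\dots,H_n$ have no common zero in $V\setminus0$. Hence any
$j$ of them define a cone of codimension $j$.

For $S\subset[1,n]$ we put
$$
U_S=\{g\in V\mid H_a(g)\ne0\text{ for all }a\in S\}.
$$
Thus $m(f)=\#U_{[1,n]}(\FF_q)$.

A {\em window} of $g$ is a pair $(a,b)$ of consecutive normal indices with
$b-a\ge2$. The abnormal indices in $[1,n]$ fall into {\em runs}: the
interiors of the windows, and the final run $(n-s,n]$. To a window $(a,b)$
we attach the map $\psi_a:\{H_a\ne0\}\to\AAA^{2(b-a)}$ given by the first
$2(b-a)$ coefficients of the tail at $a$. Let $\psi$ be the product of these
maps over all the windows of $g$. Put $\nu=\lfloor n/10^5\rfloor$.

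\begin{defn}
A point $g\in V$ is {\em regular} if at most $\nu$ indices in $[1,n]$ are
abnormal, and the differential of $\psi$ at $g$ is surjective on the
subspace $g^2R_{n-2s}\subset R/fR$.
\end{defn}

The irregular points form a constructible set. It is stable under nonzero
scalars, because $(\lambda F)_a=\lambda F_a$.

\begin{lem}\label{product}
Near a regular point $g$, the space $V$ is \'etale locally a product with
one factor for each run. If $i$ belongs to a run, then the open set
$H_i\ne0$ is the preimage of an open subset of the corresponding factor.
\end{lem}
\begin{proof}
Choose a subspace $I\subset R_{n-2s}$ on which $h\mapsto d\psi(hg^2)$ is
bijective, and a complement $C$ of $g^2I$ in $V$. The map
$$
\alpha(h,z)=\frac{g+z}{1+h(g+z)}\bmod f
$$
from a neighborhood of $0$ in $I\times C$ to $V$ is \'etale at $0$. So is
the map $(h,z)\mapsto(\psi\alpha(h,z),z)$. For $i$ inside a window $(a,b)$,
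the condition $H_i\ne0$ depends only on $\psi_a$ by Lemma \ref{tail}.

Let $i>n-s$. Then $(y,r)\mapsto(y+hr,r)$ is an automorphism of
$R_i\times R_{n-i}$. It carries the solutions of the congruence in
\eqref{crit} for $g+z$ to those for $\alpha(h,z)$. So the condition
$H_i(\alpha(h,z))\ne0$ depends only on $z$, and $C$ is the factor attached
to the (possibly empty) final run.
\end{proof}

\medskip
\noindent{\bf Main Theorem.} {\em As $q\to\infty$ we have
$$
m(f)=(1+o(1))\,\varphi(f)\,(1-1/q)^{n-1},
$$
uniformly over all monic $f\in\FF_q[x]$ of degree $1\le n\le q^{1+\delta}$.
In particular, if $q$ exceeds an absolute constant, then $m(f)>0$ for all
such $f$.}

\section{The irregular locus}

\subsection{The differential of a tail}

Let $(a,b)$ be a window of $F$, and let $e\in R_{2(b-a)}$ be nonzero. We use
the notation of Lemma \ref{frame}. Define a quadratic form by
$$
\Phi(y_1,y_2)=e\,y_1^2-2[eF_a]\,y_1y_2,
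$$
and define $\xi,\beta,\eta\in K$ by
$$
\Phi(\Omega_a(F)y)=\xi y_1^2+\beta y_1y_2+\eta y_2^2,
$$
where $y$ is the column with entries $y_1,y_2$. Thus $\xi=\Phi(p,\tilde p)$
and $\eta=\Phi(\rho,\tilde\rho)$.

\begin{lem}\label{diff}
If $\dot F$ is a first order variation of $F$, then
$\res(e\dot F_a)=\res(\xi\dot F)$. Moreover,
$$
2a\le\deg\xi<2b,\qquad\deg\beta<0,\qquad-2b\le\deg\eta<-2a.
$$
\end{lem}
\begin{proof}
Differentiating $\Omega=WE(F)$ we get
$$
\dot\Omega\,\Omega^{-1}=\dot WW^{-1}+
\dot F\begin{pmatrix}-p\tilde p&p^2\\-\tilde p^2&p\tilde p\end{pmatrix}.
$$
The left side has entries in $\mm$, and $\dot WW^{-1}$ has entries in $R$.
So the left side is the fractional part of the last term. It follows that
$$
\dot F_a=\{p^2\dot F\}-2F_a\{p\tilde p\dot F\}+F_a^2\{\tilde p^2\dot F\}.
$$
We have $\res(z\{z'\})=\res([z]z')$ for all $z,z'\in K$. Also $[eF_a^2]=0$,
since $\deg F_a=a-b$. This proves the first claim. Next,
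$$
\eta=\tilde\rho^{\,2}F_a\bigl(\{eF_a\}-[eF_a]\bigr),\qquad
\beta=2p\tilde\rho\,\bigl(\{eF_a\}-[eF_a]F_a\tilde p/p\bigr).
$$
Hence $\deg\eta=\deg e-2b$ and $\deg\beta<0$. Finally $\deg\xi=\deg e+2a$.
\end{proof}

\subsection{The dimension of the irregular locus}\label{setup}

\begin{thm}\label{trans}
If $n\ge10^5$, then the set of irregular points has codimension greater than
$\nu$ in $V$.
\end{thm}

The proof uses two lemmas, which are proved in the next two subsections.

\begin{proof}
Suppose that this is false. The points with more than $\nu$ abnormal indices
have codimension greater than $\nu$. So there is a family of irregular points
of dimension at least $n-\nu$, all with the same set of at most $\nu$
abnormal indices. For this family $s\le\nu$, there are at most $\nu$
windows, and $\sum(b-a)\le2\nu$.

{\em Step 1: a relation.} For each $g$ in the family there are polynomials
$e_a\in R_{2(b-a)}$, one for each window and not all zero, such that
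$\sum\res(e_a\dot F_a)$ vanishes on $g^2R_{n-2s}$. Call a window {\em
active} if $e_a\ne0$. For active windows define
$\Phi_a,\xi_a,\beta_a,\eta_a$ as above, and put $\eta(g)=\sum\eta_a$. All
sums over windows below are over active windows.

By Lemma \ref{diff}, $\res(hg^2\sum\xi_a/f)=0$ for all $h\in R_{n-2s}$. That
is, $g^2\sum\xi_a\in fR+R_{2s}$. The polynomials $f\rho$, $f\tilde\rho$ are
congruent to $gp$, $g\tilde p$ modulo $f$, so $f^2\eta_a\equiv g^2\xi_a$.
Therefore
\begin{equation}\label{rel}
\eta(g)\in\Lambda:=f^{-1}R+f^{-2}R_{2s}.
\end{equation}
The vector space $\Lambda$ has no element of degree in $[2s-2n,-n)$. The
$\eta_a$ have distinct degrees, all at least $2s-2n$. Hence
$\deg\eta(g)\ge-n$, and so {\em the first active window has $2a<n$}.

The polynomials $e_a$ and $[e_aF_a]$ have at most $6\nu$ coefficients in
all. Fixing them, we obtain an irreducible locally closed $Y\subset V$ of
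codimension at most $7\nu$, on which the normal indices and the forms
$\Phi_a$ are constant and \eqref{rel} holds.

{\em Step 2: translates.} Fix a set $T\subset k$ of six elements, with
$0\in T$. For $h\in V$ let
$$
Y_h=\{g\mid g+th\in Y\text{ for all }t\in T\}.
$$
Every subspace $I\subset V$ of dimension greater than $42\nu$ contains some
$h\ne0$ with $Y_h\ne\emptyset$. Indeed, the set of $(g,h)\in V\times I$ with
$g\in Y_h$ contains $Y\times0$, and it is an intersection of six
subvarieties of codimension at most $7\nu$. So its dimension exceeds $n$.
For the same reason a nonempty $Y_h$ has codimension at most $42\nu$.

Given such an $h$, put $D=\deg h$, $u=h/f$ and $\ell=n-D=-\deg u$. If
$2a<\ell$, then $\Omega_a(F+tu)=\Omega_a(F)E(tu)$ by Lemma \ref{frame}, so
\begin{equation}\label{past}
\eta_a(F+tu)=t^2u^2\xi_a(F)+tu\beta_a(F)+\eta_a(F).
\end{equation}
Let $\mathcal E$ be the four-dimensional space of all $w\in k^T$ with
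$\sum w_t=\sum tw_t=0$. Put $m=200\nu$.

{\em Step 3: for some active window, $[2a,2b]$ meets $[n-m,n+m]$.} Suppose
not. Let $\xi$ be the sum of the $\xi_a$ over the windows with $2b<n-m$. By
Step 1 this sum is not empty. Its degree is $n-m_0$ with $m_0>m$, and is
constant on $Y$. Let $I$ be spanned by the $x^D$ with $0<m_0-2D\le m$. Take
$h\in I$ as in Step 2 and $g\in Y_h$. Take $w\in\mathcal E$ with
$\sum t^2w_t=1$. Formula \eqref{past} applies to the windows occurring in
$\xi$. The other active windows have $\deg\eta_a<-n-m$. So
$$
\sum_tw_t\,\eta(g+th)=u^2\xi+(\text{terms of degree}<-n-m).
$$
This is an element of $\Lambda$ of degree $-n-(m_0-2D)\in[-n-m,-n)$, which
is impossible.

{\em Step 4: localization near the middle.} Now let $I$ be spanned by those
$x^D$, $0\le D<m$, for which $n-D$ is even and lies outside $[2a,2b]$ for
every window $(a,b)$, active or not. Then $\dim I\ge97\nu$. Fix $h\in I$ as
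in Step 2. The index $a_0=\ell/2$ is normal on $Y$. Each active window is
either {\em early} ($2b<\ell$) or {\em late} ($2a>\ell$). For $g\in Y_h$
and $w\in\mathcal E$ put
\begin{equation}\label{Psi}
\Psi_w(g)=\sum_{t\in T}w_t\Bigl(\,\sum_{\rm late}u^{-1}\eta_a(F+tu)
+t^2\sum_{\rm early}u\,\xi_a(F)\Bigr).
\end{equation}
By \eqref{rel} and \eqref{past} we have $u\Psi_w(g)\in\Lambda$. By Lemma
\ref{diff} its degree is less than $D-n$. Such elements of $\Lambda$ form a
space of dimension $D+2s\le202\nu$. Hence all the $\Psi_w$ are constant on a
constructible set $Y'\subset Y_h$ with
$$
\dim Y'\ge n-42\nu-4\cdot202\nu=n-850\nu .
$$
Let $\kappa(g)=\Omega_{a_0}(F)\tau^{-a_0}\in G_1$, and let $\kappa_j(g)$ be
its class in $G_1/G_j$. Put $N=\lfloor n/20\rfloor$.

\begin{lem}\label{image}
The set $\kappa_N(Y')$ has codimension at least $N/2-210\nu$ in $G_1/G_N$.
\end{lem}

\begin{lem}\label{fibre}
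After a constructible set of dimension less than $0.95n$ is removed from
$\{H_{a_0}\ne0\}$, all fibers of $\kappa_N$ have dimension at most
$n-3(N-1)$.
\end{lem}

Since $\dim Y'>0.95n$, the two lemmas give $\dim Y'\le n-N/2+210\nu$. Thus
$N\le2120\nu$. This contradicts the definitions of $N$ and $\nu$.
\end{proof}

\subsection{The image of $\kappa_N$}

\begin{proof}[Proof of Lemma \ref{image}]
Define the {\em shadow} $[j^-,j^+]$ of an active window to be
$[2a-\ell,2b-\ell]$ if the window is late, and $[\ell-2b,\ell-2a]$ if it is
early. Let $\Delta=\operatorname{diag}(u,1)$, so that
$\Delta E(t)=E(tu)\Delta$. For $g\in Y'$ consider the quadratic forms on
$K^2$
\begin{align*}
\cP_{t,a}(y)&=u^{-1}\Phi_a\bigl(\Omega_a(F+tu)\,\Delta E(-t)\,y\bigr)
&&(t\in T,\ (a,b)\text{ late}),\\
\cP_{\infty,a}(y)&=u^{-1}\Phi_a\bigl(\Omega_a(F)\,\Delta\,y\bigr)
&&((a,b)\text{ early}).
\end{align*}
Introduce the columns $v_t=(t,1)$, $v_\infty=(1,0)$, and the linear forms
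$\lambda_t=y_1-ty_2$, $\lambda_\infty=y_2$. Then \eqref{Psi} reads
$$
\Psi_w(g)=\sum_{t\in T}w_t\Bigl(\,\sum_{\rm late}\cP_{t,a}(v_t)
+t^2\sum_{\rm early}\cP_{\infty,a}(v_\infty)\Bigr).
$$
By Lemma \ref{diff}, for every $t\in T\cup\{\infty\}$ we have
\begin{gather}
\cP_{t,a}=A_{t,a}\lambda_t^2+(\text{a form with coefficients in }\mm),
\qquad j^-\le\deg A_{t,a}<j^+,\label{shape}\\
\deg\cP_{t,a}(v_t)<-j^-.\label{deep}
\end{gather}

Let $g,g'\in Y'$ satisfy $\kappa_j(g)=\kappa_j(g')$, and mark with a prime
the objects attached to $g'$. The matrix $\gamma=\tau^{a_0}\Delta$
normalizes every $G_i$, and
$$
\Omega_{a_0}(F')\Delta=\Omega_{a_0}(F)\Delta X,\qquad
X=\gamma^{-1}\kappa(g)^{-1}\kappa(g')\gamma\in G_j .
$$
The matrix $\Omega_a(F+tu)\Delta E(-t)XE(t)\Delta^{-1}$ therefore lies in
$SL_2(R)E(F'+tu)$. If $|2a-\ell|<j$, it also lies in $G_1\tau^a$, so it
equals $\Omega_a(F'+tu)$ by Lemma \ref{frame}. Using this for all $t\in T$
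for late windows, and for $t=0$ for early ones, we get
\begin{equation}\label{move}
\cP'_{t,a}(y)=\cP_{t,a}(Xy)\qquad\text{whenever }j^+<j .
\end{equation}

Now let $j<j'$ be such that every shadow has $j^+<j$ or $j^-\ge j'$, and
such that some shadow equals $[j-1-\omega,j-1]$. We claim that
\begin{equation}\label{claim}
\text{the fibers of }\kappa_{j'}(Y')\to\kappa_j(Y')\text{ have dimension}
\le3(j'-j)-\tfrac12(j'-j-\omega).
\end{equation}
Fix $g\in Y'$. Let $\cP_t$ and $A_t$ be the sums of the $\cP_{t,a}$ and of
the $A_{t,a}$ over the windows with $j^+<j$. For fixed $t$ the $A_{t,a}$
have distinct degrees. So $\mu=\max_t\deg A_t$ satisfies
$0<j-1-\omega\le\mu\le j-2$. For $X\in G_j$ put
$$
P_w(X)=\sum_{t\in T}w_t\bigl(\cP_t(Xv_t)+t^2\cP_\infty(Xv_\infty)\bigr).
$$
By \eqref{deep}, \eqref{move} and the constancy of $\Psi_w$, the matrix $X$
of any $g'$ as above lies in
$$
Z=\{X\in G_j\mid\deg(P_w(X)-\Psi_w(g))<-j'\text{ for all }w\in\mathcal E\}.
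$$
Since $\deg\lambda_t(Xv_t)\le-j$ and $\mu<j$, formula \eqref{shape} shows
that $ZG_{j'}=Z$. We have to bound the dimension of $Z/G_{j'}$.

For $X\in G_j$, the functions $P_w(XE(z))$ and $P_w(XE^-(z))$ are
polynomials of degree at most two in $z$. Let $\alpha_t$ be the coefficient
of $x^\mu$ in $A_t$. By \eqref{shape}, their coefficients of $z^2$ are
$$
x^\mu\sum_{t\in T}w_t\alpha_t\qquad\text{and}\qquad
x^\mu\sum_{t\in T}w_t(t^4\alpha_t+t^2\alpha_\infty),
$$
up to terms of degree less than $\mu$. Suppose that both sums vanish for all
$w\in\mathcal E$. Then $\alpha_t$ and $t^4\alpha_t+t^2\alpha_\infty$ are
affine functions of $t\in T$. A polynomial of degree at most $5$ with six
roots is zero, so all the $\alpha_t$ and $\alpha_\infty$ vanish. This
contradicts the definition of $\mu$.

So for one $w$ and one of the subgroups $E$, $E^-$, the coefficient of $z^2$
has degree exactly $\mu$, whatever $X\in G_j$ is. Factor the quadratic
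polynomial $P_w-\Psi_w(g)$ over an algebraic closure of $K$. A parameter $z$
giving a point of $Z$ must satisfy $\deg(z-z_i)<-(j'+\mu)/2$ for one of the
two roots $z_i$. This leaves at most two choices for the string of
coefficients of $x^{-i}$ in $z$ with $j\le i\le(j'+\mu)/2$. The length of
this string is at least $(j'-j-\omega)/2$. So $Z/G_{j'}$ meets each coset of
our subgroup of $G_j/G_{j'}$ in a set of at least this codimension. This
proves \eqref{claim}.

By Step 3, some shadow has right end $j_0\le2m+4\nu=404\nu$. The integers
strictly between $j_0$ and $N$ which lie in no shadow form maximal intervals
$[j,j')$, and \eqref{claim} applies to each of them. The shadows contain at
most $5\nu$ integers in all. Different intervals are preceded by different
shadows, so the corresponding $\omega$ add up to at most $4\nu$. The
codimension of $\kappa_N(Y')$ is therefore at least
$\frac12(N-1-404\nu-5\nu-4\nu)\ge N/2-210\nu$.
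\end{proof}

\subsection{The fibers of $\kappa_N$}

\begin{proof}[Proof of Lemma \ref{fibre}]
To a point $g$ with $H_{a_0}(g)\ne0$ attach the polynomial matrix
$$
M=\Omega_{a_0}(F)\begin{pmatrix}1&0\\0&f\end{pmatrix}
=\begin{pmatrix}p&f\rho\\ \tilde p&f\tilde\rho\end{pmatrix},\qquad\det M=f.
$$
It determines $g$, because $p,\tilde p$ are coprime and the second column
is congruent to $g$ times the first modulo $f$. The two columns have degrees
at most $a_0$ and $n-a_0$. Along a fiber of $\kappa_N$ they can change only
by terms of degree at most $a_0-N$ and $n-a_0-N$. So the fiber embeds in the
subscheme $\det M=f$ of an affine space of dimension $2n-4N+4$.

The differential of $\det$ at $M$ defines a map of vector bundles on $\PP^1$,
$$
\OO(a_0)^2\oplus\OO(n-a_0)^2\longrightarrow\OO(n).
$$
It is surjective, since $p,\tilde p$ are coprime and $\deg p=a_0$. Its
kernel is $\OO(d_1)\oplus\OO(d_2)\oplus\OO(d_3)$, where
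$n-a_0\ge d_1\ge d_2\ge d_3$ and $d_1+d_2+d_3=n$. If $d_3\ge N$, then the
map is surjective on global sections after the twist by $\OO(-N)$. In that
case the tangent space of our subscheme at $M$ has dimension
$(2n-4N+4)-(n-N+1)=n-3(N-1)$.

It remains to bound the set where $d_3<N$. There $d_2>a_0-N$. So the four
entries of $M$ satisfy two $k(x)$-independent linear relations with
coefficients in $R_{N+D}$. Such pairs of relations depend on $8(N+D)$
parameters. Fix a pair. Together with $\det M=f$ it defines a variety of
dimension at most one over $k(x)$. On each component of this variety some
entry of $M$ has finite fibers. Hence our matrices $M$ on it form a set of
dimension at most $n-a_0+1$ over $k$. In all, the set where $d_3<N$ has
dimension at most $8(N+D)+(n+D)/2+1<0.95n$.
\end{proof}

\section{The number of numerators}

\subsection{A Lefschetz lemma}

We use \'etale cohomology with coefficients in $\Ql$, $l\nmid q$. The letter
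$Q$ denotes a power of $q$. If $U$ is smooth of pure dimension $d$ over
$\FF_Q$, then the trace formula and Poincar\'e duality give
\begin{equation}\label{trace}
Q^{-d}\,\#U(\FF_Q)=\sum_i(-1)^i\operatorname{tr}
\bigl(\mathrm{Fr}_Q^{-1},\HH^i(U)\bigr).
\end{equation}
By \cite[3.3.5]{Del}, the eigenvalues of the geometric Frobenius
$\mathrm{Fr}_Q$ on $\HH^i(U)$ have absolute value at least $Q^{i/2}$. We
also use smooth base change, and the K\"unneth formula
$R(j\times j')_*\Ql=Rj_*\Ql\boxtimes Rj'_*\Ql$ \cite[4.2.7]{BBD}.

\begin{lem}\label{lef}
Let $L$ be a vector space, let $j:U\to L$ be an open subset stable under
nonzero scalars, and let $\Pi\subset L$ be any linear subspace. Then the
restriction map $\HH^i(U)\to\HH^i(\Pi\setminus0,Rj_*\Ql)$ is bijective for
$i\le\dim\Pi-2$.
\end{lem}
\begin{proof}
Let $d=\dim L$ and $d'=\dim\Pi$. On $L\setminus0$ the complex $Rj_*\Ql$ is
the pullback of the analogous complex $\cA$ on $\PP(L)$, and $\cA[d-1]$ lies
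in nonnegative perverse degrees. By Artin's theorem \cite[4.1]{BBD}, the
compactly supported cohomology of $\cA$ on an affine open set vanishes in
degrees below $d-1$. The set $\PP(L)\setminus\PP(\Pi)$ is a union of $d-d'$
affine open sets. So $\HH^i(\PP(L),\PP(\Pi);\cA)=0$ for $i<d'$. By the Gysin
sequence the same holds for the pair $(L\setminus0,\Pi\setminus0)$. Finally,
$\HH^i(U)=\HH^i(U\setminus0)$ for $i\le2d-2$.
\end{proof}

\subsection{Counting over extensions of the ground field}

In this subsection $f\in\FF_q[x]$ is fixed, $n\ge10^5$, and $Q\to\infty$.
The implied constants may depend on $f$. We put
$$
\theta=1-1/Q,\qquad\pi(S)=Q^{-n}\,\#U_S(\FF_Q),
$$
and we denote by $\cA_S$ the derived direct image of $\Ql$ under $U_S\to V$.

By Theorem \ref{trans}, all nonzero points of a general subspace
$\Pi\subset V$ of dimension at most $\nu$ are regular. For every large $Q$,
a general $\Pi$ can be chosen over $\FF_Q$.

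\begin{pro}\label{short}
If $S\subset[1,4n/5]$, then $\pi(S)=\theta^{|S|}+O(Q^{-(\nu-1)/2})$.
\end{pro}
\begin{proof}
Embed $V$ in $L=\AAA^{2n}$ by the first $2n$ coefficients of $g/f$. Let
$U'_S\subset L$ be defined by the same conditions as $U_S$, and let $\cA'_S$
be the corresponding complex on $L$.

At a regular point $g$, the set $S$ does not meet the final run. The map
$\psi$ extends to a neighborhood of $g$ in $L$. By Lemma \ref{tail}, near
$g$ the set $U'_S$ is the preimage of an open set under $\psi$. The map
$\psi$ is smooth at $g$ on $V$, and hence on $L$. By smooth base change,
$\cA'_S|_V\to\cA_S$ is an isomorphism at $g$.

Take a general $\Pi\subset V$ of dimension $\nu$, and apply Lemma \ref{lef}
in $L$ and in $V$. We find that the restriction $\HH^i(U'_S)\to\HH^i(U_S)$
is bijective for $i\le\nu-2$. It remains to use \eqref{trace} and Corollary
\ref{free}.
\end{proof}

The next proposition imposes no restriction on $S$. Assume $\nu\ge2$, and put
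$r=\lfloor\nu/2\rfloor$ and $n_j=\lfloor n/2\rfloor-2(r-j)$ for $1\le j\le r$.

\begin{pro}\label{cube}
Let $S\subset[1,n]$ and $S_0=S\cap[1,n_1]$. Then
$$
\pi(S)=\theta^{|S_0|}\,\pi(S\setminus S_0)+O(Q^{-r/2}).
$$
\end{pro}
\begin{proof}
For $\sigma\subset[1,r]$, cut $S$ between $n_j$ and $n_j+1$ for each
$j\in\sigma$. This gives $|\sigma|+1$ blocks $B$, some of which may be
empty. Put
$$
U^\sigma=\prod_BU_B,\qquad\cT^\sigma=\bigotimes_B\cA_B .
$$
We first prove that
\begin{equation}\label{cumulant}
\sum_\sigma(-1)^{|\sigma|}\prod_B\pi(B)=O(Q^{-r/2}).
\end{equation}

Regard $U^\sigma$ as the closed subset of $U^{[1,r]}\subset V^{r+1}$ given
by $g_{j-1}=g_j$ for $j\notin\sigma$. The constant sheaves of these subsets,
with the signed restriction maps, form a complex on $U^{[1,r]}$. The term of
$\sigma$ has degree $r-|\sigma|$. Take the derived direct image of this
complex to $V^{r+1}$ and restrict it to the diagonal $V$. We get a filtered
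complex $\cT$. By the K\"unneth formula its graded pieces are sums of shifts
of the $\cT^\sigma$. Removing $j$ from $\sigma$ acts by the cup product
$\cA_B\otimes\cA_{B'}\to\cA_{B\cup B'}$ on the two blocks adjacent to the
cut.

Let $\Pi\subset V$ be a general subspace of dimension $2r$, and let
$g\in\Pi\setminus0$. Then $g$ is regular. The $2r$ forms
$H_{n_j},H_{n_j+1}$ define a cone of codimension $2r$, so they do not all
vanish at $g$. Hence there is a cut $j$ which is crossed by no run of $g$.
By Lemma \ref{product} and the K\"unneth formula, all the cup products at
this cut are isomorphisms on the stalks at $g$. So $\cT_g=0$.

We obtain a Frobenius equivariant spectral sequence
$$
E_1^{h,i}=\bigoplus_{|\sigma|=r-h}\HH^i(\Pi\setminus0,\cT^\sigma)
\Longrightarrow0,\qquad0\le h\le r .
$$
Keep only its direct summand on which the eigenvalues of $\mathrm{Fr}_Q$
have absolute value less than $Q^{r/2}$. Apply Lemma \ref{lef} to the
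diagonal copy of $\Pi$ in $V^{|\sigma|+1}$. It gives
$\HH^i(\Pi\setminus0,\cT^\sigma)=\HH^i(U^\sigma)$ for $i\le2r-2$. Since
$U^\sigma$ is smooth, our summand vanishes in the rows $r\le i\le2r-2$. A
differential lowers $i$ by at most $r-1$. So there is no differential
between the rows $i\ge2r-1$ and the rows $i<r$, and the latter by themselves
converge to zero. These rows contain all the eigenvalues of absolute value
less than $Q^{r/2}$ on all the $\HH^\bullet(U^\sigma)$. So these eigenvalues
cancel in the alternating sum over $\sigma$, and \eqref{trace} gives
\eqref{cumulant}.

A block $B\subset[1,n/2]$ involves only the first $n$ coefficients of $g/f$.
So $\pi(B)=\theta^{|B|}$ by Corollary \ref{free}. Hence the product in
\eqref{cumulant} depends only on the largest element of $\sigma$. The terms
with $\max\sigma\ge2$ cancel in pairs, and only $\sigma=\emptyset$ and
$\sigma=\{1\}$ remain.
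\end{proof}

Let $\varphi_Q(f)$ be the number of units of $\FF_Q[x]/(f)$.

\begin{cor}\label{ext}
If $n\ge10^7$ and $S\subset[1,n-1]$, then
$$
\#U_{S\cup\{n\}}(\FF_Q)=\varphi_Q(f)\,\theta^{|S|}+O(Q^{(1-c)n}).
$$
\end{cor}
\begin{proof}
We have $r/2\ge cn$ and $n_1\ge n/3$. By Proposition \ref{cube} we may
assume that $S\subset(n/3,n-1]$. By \eqref{sym} we may then assume instead
that $S\subset[1,2n/3]$. M\"obius inversion over the monic divisors $f_1$ of
$f$ in $\FF_Q[x]$ gives
$$
\#U_{S\cup\{n\}}(\FF_Q)=\sum_{f_1\mid f}\mu(f_1)\,
\#\{g\in U_S(\FF_Q):f_1\mid g\}.
$$
Let $n'=n-\deg f_1$. If $n'\ge5n/6$, then $S\subset[1,4n'/5]$. Proposition
\ref{short} for the denominator $f/f_1$ shows that the last count is
$Q^{n'}\theta^{|S|}+O(Q^{(1-c)n})$. If $n'<5n/6$, the same estimate is
trivial. The constants are uniform, as $f$ has finitely many monic divisors
in $R$. Finally $\sum\mu(f_1)Q^{n'}=\varphi_Q(f)$.
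\end{proof}

\subsection{Counting over the ground field}

We need Bombieri's bound \cite{Bom}: the zeta function of a subscheme of
$\AAA^A$ over $\FF_q$, defined by $B$ equations of degree at most $d$, has
at most $(4d+9)^{A+B}$ zeros and poles, counted with multiplicity.

\begin{thm}\label{indep}
For every $q$, every monic $f\in\FF_q[x]$ of degree $n\ge10^7$, and every
$S\subset[1,n-1]$,
$$
\bigl|\#U_{S\cup\{n\}}(\FF_q)-\varphi(f)(1-1/q)^{|S|}\bigr|
\le(4|S|+18)^{7n}\,q^{(1-c)n}.
$$
\end{thm}
\begin{proof}
Let $J=|S|+1$, and let $d_1,\dots,d_J$ be the successive differences of the
set $\{0\}\cup S\cup\{n\}$. A series $F$ with $H_n(F)\ne0$ has the form
$g/f$ exactly when $F_n=0$ and the upper left entry of $W_n(F)$ is $f$. So
by Lemma \ref{tail}, over every $\FF_Q$ the points of $U_{S\cup\{n\}}$ are
in bijection with the points of
$$
\{(W^{(1)},\dots,W^{(J)})\in\cW_{d_1}\times\dots\times\cW_{d_J}\mid
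(W^{(J)}\cdots W^{(1)})_{11}=f\}.
$$
This scheme lies in $\AAA^{4n}$. The determinants give $2n$ equations of
degree at most $2$. The last condition gives $n$ equations of degree at most
$J$. By Bombieri's bound with $d=J+1$, the number of its points over
$\FF_{q^i}$ is a sum of at most $(4|S|+17)^{7n}$ terms $\pm\alpha^i$, with
the signs and the numbers $\alpha$ independent of $i$.

Let $P$ be the permutation matrix of Frobenius on the distinct roots of $f$.
For $Q=q^i$ we have $\varphi_Q(f)=Q^n\det(1-Q^{-1}P^i)$. So
$\varphi_Q(f)\theta^{|S|}$ is a sum of at most $4^n$ terms of the same kind.
Subtract the two sums and cancel opposite terms. By Corollary \ref{ext},
each remaining $\alpha$ satisfies $|\alpha|\le q^{(1-c)n}$. Now take $i=1$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
The nonzero form $H_a$ has at most $aq^{n-1}$ zeros over $\FF_q$. So for
$n<10^7$ both sides are $(1+o(1))q^n$. Let $n\ge10^7$.

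For $S\subset[1,n-1]$, let $N_S$ be the number of $g\in V(\FF_q)$ prime to
$f$ with $H_a(g)=0$ for all $a\in S$. Theorem \ref{indep} and
inclusion--exclusion give
$$
|N_S-\varphi(f)q^{-|S|}|\le2^{|S|}(4|S|+18)^{7n}q^{(1-c)n}.
$$
Let $J=\lceil q^{2\delta}\rceil$. By the Bonferroni inequalities,
$$
\Bigl|m(f)-\sum_{|S|<J}(-1)^{|S|}N_S\Bigr|\le\sum_{|S|=J}N_S .
$$
The same inequality holds with $(1-1/q)^{n-1}$ in place of $m(f)$ and
$q^{-|S|}$ in place of $N_S$. Therefore
$$
|m(f)-\varphi(f)(1-1/q)^{n-1}|\le2\varphi(f)\binom{n-1}Jq^{-J}
+3^n(4J+18)^{7n}q^{(1-c)n}.
$$
Since $n\le q^{1+\delta}$, we have $\binom{n-1}Jq^{-J}\le(3q^{-\delta})^J$
and $(1-1/q)^{n-1}\ge\exp(-2q^\delta)$. So the ratio of the first error term
to the main term tends to zero uniformly.

Since $\varphi(f)\ge(q-1)^n$, the main term is at least $(q/4)^n$. The ratio
of the second error term to it is at most
$(12\cdot26^7\,q^{14\delta-c})^n$. This also tends to zero uniformly,
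because $14\delta<c$.
\end{proof}

\begin{remark}
The restriction on $n$ enters only in this last proof. The sieve needs sets
$S$ of size at least about $n/q$, while Theorem \ref{indep} is nontrivial
only when $|S|$ is at most a small power of $q$.
\end{remark}

\subsection{Applications}

Below, $q_0$ is a sufficiently large absolute constant.

\begin{cor}
If $q\ge q_0$, then every monic $f\in\FF_q[x]$ of degree
$1\le n\le q^{1+\delta}$ is the characteristic polynomial of a tridiagonal
matrix over $\FF_q$ whose entries next to the diagonal are all nonzero.
\end{cor}
\begin{proof}
By the Main Theorem and Lemma \ref{tail}, $f$ is the upper left entry of a
product of $n$ matrices from $\cW_1$. These have the form
$\left(\begin{smallmatrix}x-a_i&-b_i\\1/b_i&0\end{smallmatrix}\right)$. So
the upper left entries $p_i$ of the partial products satisfy
$p_{i}=(x-a_i)p_{i-1}-(b_i/b_{i-1})p_{i-2}$ for $i\ge2$. This is the
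recurrence for the characteristic polynomials of the leading blocks of such
a tridiagonal matrix.
\end{proof}

The last statement has no upper bound on the degree.

\begin{cor}
Let $q\ge q_0$, and let $f\in\FF_q[x]$ be monic of degree $n\ge10^7$. Let
$S,S'\subset[1,n-1]$ be disjoint, with $|S|+|S'|\le q^\delta$. Consider the
reduced proper fractions $g/f$ which have a convergent with denominator of
degree $a$ for every $a\in S'$ and for no $a\in S$. Their number differs
from $\varphi(f)\,q^{-|S|}(1-1/q)^{|S'|}$ by at most $q^{(1-c/2)n}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{indep} to the sets $S'\cup S''$ with $S''\subset S$, and
use inclusion--exclusion. The total error is at most
$2^n(4q^\delta+18)^{7n}q^{(1-c)n}$.
\end{proof}

\end{document}
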